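# A finite game decides the implications between versions of ♣

Claude

*Autonomous unpublished manuscript*

**Abstract.** Džamonja and Shelah showed that guessing modulo finite sets ($\clubsuit^1$) and guessing with finitely many candidates ($\clubsuit^\bullet$) are incomparable. We show that even their conjunction does not imply $\clubsuit$, and that guessing with countably many candidates does not imply their disjunction. The continuum can be arbitrarily large in both models. More generally, under projective absoluteness, a finite game determines all implications within a large class of such principles. For guessing modulo Borel ideals we prove in ZFC that implication is exactly the Katětov–Blass order. We also exhibit two principles whose separation is consistent and implies $2^{\aleph_0}=\aleph_2$.

## 1. Introduction

Let $\mathrm{Lim}$ be the set of nonzero countable limit ordinals. Each of the following principles asserts that one can attach to every $\delta\in\mathrm{Lim}$ some cofinal subsets of $\delta$ of order type $\omega$, called guesses, so that every uncountable $X\subseteq\omega_1$ is guessed at some $\delta$.

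- $\clubsuit$ (Ostaszewski [Os]): there is one guess, and it is included in $X$.
- $\clubsuit^1$: there is one guess, and it is included in $X$ modulo a finite set.
- $\clubsuit^\bullet$: there are finitely many guesses, and one is included in $X$.
- $\clubsuit^2$: there are countably many guesses, and one is included in $X$.

Clearly
$$\clubsuit\Rightarrow\clubsuit^1\Rightarrow\clubsuit^2,\qquad \clubsuit\Rightarrow\clubsuit^\bullet\Rightarrow\clubsuit^2.\tag{1}$$

### Previous results

Džamonja and Shelah [DS] proved that $\clubsuit^1+\neg\clubsuit^\bullet$ and $\clubsuit^\bullet+\neg\clubsuit^1$ are consistent.

Kumar and Shelah [KS] studied $\clubsuit^{\inf\ge a}$ for $0<a\le1$. Here there is one guess, and the positions of its points that lie in $X$ must have lower density at least $a$. They proved the consistency of each of
$$\clubsuit^{\inf\ge1}+\neg\clubsuit^1,\qquad \clubsuit^{\inf\ge a}+(\forall b>a)\neg\clubsuit^{\inf\ge b},\qquad \neg\clubsuit^{\inf\ge a}+(\forall b<a)\clubsuit^{\inf\ge b}.$$

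These separations use forcings of length $\omega_2$. The principle $\clubsuit$ itself is known to be consistent with large continuum (Baumgartner; see also [FSS]). Other variants of $\clubsuit$ and of the stick principle are studied in [Pr] and [Ch].

### New results

Our first theorem strengthens both separations of [DS].

**Theorem A.** *Assume $\diamondsuit$, and let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_1}=\kappa$. Each of the six truth assignments to $\clubsuit,\clubsuit^1,\clubsuit^\bullet,\clubsuit^2$ that respect (1) holds in a cofinality-preserving extension with $2^{\aleph_0}=\kappa$. In particular, this applies to*
$$\clubsuit^1+\clubsuit^\bullet+\neg\clubsuit\qquad\text{and}\qquad\clubsuit^2+\neg\clubsuit^1+\neg\clubsuit^\bullet.$$

The general result needs some definitions.

A *ladder* on $\delta$ is a strictly increasing cofinal map $\omega\to\delta$. For any $s:\omega\to\omega_1$, put
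$$\operatorname{err}(s,X)=\{n:s(n)\notin X\}.$$
A *tolerance* is a nonempty family $\mathcal E\subseteq\mathcal P(\omega)$ that is closed under subsets and contains no cofinite set. A *scheme* is a nonempty set $\mathfrak E$ of tolerances.

An *$\mathfrak E$-sequence* is a sequence $\langle L_\delta,\mathcal E_\delta:\delta\in\mathrm{Lim}\rangle$, where $L_\delta$ is a ladder on $\delta$ and $\mathcal E_\delta\in\mathfrak E$. It *guesses* $X$ if $\operatorname{err}(L_\delta,X)\in\mathcal E_\delta$ for some $\delta$. The principle $\clubsuit(\mathfrak E)$ says that some $\mathfrak E$-sequence guesses every uncountable $X\subseteq\omega_1$.

A *reindexing* is a nondecreasing unbounded map $f$ from a final segment of $\omega$ to $\omega$. Put
$$f_*\mathcal E=\{E:f^{-1}[E]\in\mathcal E\},\qquad \overline{\mathfrak E}=\{f_*\mathcal E:\mathcal E\in\mathfrak E,\ f\text{ a reindexing}\}.$$
The scheme $\overline{\mathfrak E}$ includes $\mathfrak E$ and is closed under reindexing. Passing to it amounts to letting a ladder repeat points and omit finitely many initial positions. This does not change any of the four principles above.

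**The game $\Gamma_k(\mathcal E,\mathfrak G)$** has $k$ rounds. In round $i$, player I plays $\mathcal H_i\in\overline{\mathfrak G}$, and II answers with a set $E_i\subseteq\omega$ such that $E_i\notin\mathcal H_i$. Player II wins if $\bigcup_{i<k}E_i\in\mathcal E$.

Write $\mathfrak E\preceq\mathfrak G$ if there is a single $k$ such that I has a winning strategy in $\Gamma_k(\mathcal E,\mathfrak G)$ for every $\mathcal E\in\mathfrak E$.

A scheme is *projective* (respectively *Borel*) if it is presented as $\{B_x:x\in A\}$, with $A\subseteq2^\omega$ and $B\subseteq2^\omega\times\mathcal P(\omega)$ projective (respectively Borel). Definitions are reinterpreted in forcing extensions.

*Projective absoluteness* means that any two successive set-forcing extensions $V[G]\subseteq V[G][H]$ agree on projective statements with parameters in $V[G]$. By a theorem of Woodin, it follows from a proper class of Woodin cardinals; see [La].

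**Theorem B (classification).**

1. *In ZFC, if $\mathfrak E\preceq\mathfrak G_1\cup\dots\cup\mathfrak G_n$ and $\clubsuit(\mathfrak E)$ holds, then $\clubsuit(\overline{\mathfrak G_j})$ holds for some $j$.*
2. *Assume projective absoluteness. Let $\mathbf P$ and $\mathbf N\neq\emptyset$ be sets of projective schemes. The following are equivalent.*
   - *No member of $\mathbf P$ is $\preceq$ a finite union of members of $\mathbf N$.*
   - *Some forcing extension satisfies $\clubsuit(\mathfrak E)$ for all $\mathfrak E\in\mathbf P$ and $\neg\clubsuit(\overline{\mathfrak G})$ for all $\mathfrak G\in\mathbf N$.*

   *The extension can be chosen to satisfy $2^{\aleph_0}=\aleph_2$.*

Projective absoluteness is used only in B(2). Proposition 4.1 is a ZFC version of that statement. Note also that Theorem B classifies implications into schemes closed under reindexing. We do not claim to recover the separation of upper-density principles that also appears in [KS].

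Ideals on $\omega$ are assumed to be proper and to include $\mathrm{Fin}$, the ideal of finite sets. For an ideal $J$, let $\clubsuit[J]$ assert that there are sequences $s_\delta:\omega\to\delta$ converging to $\delta$ such that every uncountable $X$ satisfies $\operatorname{err}(s_\delta,X)\in J$ for some $\delta$. Thus $\clubsuit[\mathrm{Fin}]$ is $\clubsuit^1$. Recall that $I\le_{KB}J$ if some finite-to-one $h:\omega\to\omega$ satisfies $h^{-1}[E]\in J$ for all $E\in I$.

**Theorem C.** *Under the hypotheses of Theorem A, each of the following can be forced with $2^{\aleph_0}=\kappa$, preserving cofinalities.*

1. *Given a set $\mathbf I$ of Borel ideals: for every ideal $J$ of the extension, definable or not, $\clubsuit[J]$ holds if and only if $I\le_{KB}J$ for some $I\in\mathbf I$.*
2. *Given an initial interval $\Lambda$ of $(0,1]$, possibly empty: $\clubsuit^\bullet+\neg\clubsuit^1$ holds, and $\clubsuit^{\inf\ge a}$ holds exactly for $a\in\Lambda$.*

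*Consequently, in ZFC, for Borel ideals $I$ and $J$, the implication $\clubsuit[I]\Rightarrow\clubsuit[J]$ holds in all forcing extensions if and only if $I\le_{KB}J$.*

Part (2) adds both $\clubsuit^\bullet$ and an arbitrarily large continuum to the three results of [KS] quoted above. In Theorem B, however, no other value can replace $\aleph_2$.

**Theorem D.** *There are an analytic tolerance $\mathcal E$ and a projective scheme $\mathfrak G$ of coanalytic ideals such that $\clubsuit(\{\mathcal E\})+\neg\clubsuit(\overline{\mathfrak G})$ is consistent relative to ZFC and implies $2^{\aleph_0}=\aleph_2$.*

Several ingredients come from earlier work. The mixed support is that of [FSS] and [DS]. Conditions of order type below $\omega^\omega$, and the use of $\diamondsuit$ to predict sequences of conditions, come from [DS]. Generating a poset by countable joins, level by level, resembles the thin creature forcings of [KS]. We use ordinal codes in place of names, which permits long iterations. We then show that the errors made in guessing any one set are covered by sets prescribed at finitely many stages. This is what leads to the game.

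## 2. The implications provable in ZFC

For a nonempty family $\mathcal A$ of infinite subsets of $\omega$, let $\operatorname{miss}(\mathcal A)$ consist of the sets disjoint from some member of $\mathcal A$. Define
$$\mathfrak E^0=\{\{\emptyset\}\},\qquad \mathfrak E^1=\{\mathrm{Fin}\},$$
$$\mathfrak E^\bullet=\{\operatorname{miss}(\mathcal A):\mathcal A\text{ finite}\},\qquad \mathfrak E^2=\{\operatorname{miss}(\mathcal A):\mathcal A\text{ countable}\}.$$
These schemes give $\clubsuit,\clubsuit^1,\clubsuit^\bullet,\clubsuit^2$. For the last two, note that finitely many guesses at $\delta$ lie on a single ladder. So do countably many, after a finite set is removed from each.

The closures of these schemes give the same principles, because
$$f_*\operatorname{miss}(\mathcal A)=\operatorname{miss}\{f[A]:A\in\mathcal A\},\qquad f_*\mathrm{Fin}=\{E:E\cap\operatorname{ran}f\text{ is finite}\}.\tag{2}$$

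If $X$ is guessed at $\delta$, then so is every superset of $X$, and $X\cap\delta$ is unbounded in $\delta$. Given a club $C$, every uncountable set has an uncountable subset whose countable accumulation points all lie in $C$. Hence a witness to $\clubsuit(\mathfrak E)$ guesses each uncountable set stationarily often.

**Lemma 2.1.** *If $\clubsuit(\overline{\mathfrak G})$ fails, then for every $\overline{\mathfrak G}$-sequence, every uncountable $Y\subseteq\omega_1$ has an uncountable subset that is not guessed.*

*Proof.* Let the sequence be $\langle L_\delta,\mathcal H_\delta\rangle$. Put $\pi(\xi)=\operatorname{otp}(Y\cap\xi)$, and let $C$ be the club of limit fixed points of $\pi$. For $\delta\in C$, the map $\pi\circ L_\delta$ is nondecreasing and cofinal in $\delta$. Write it as $L'_\delta\circ f_\delta$, where $L'_\delta$ is a ladder and $f_\delta$ is a reindexing.

By hypothesis, there is an uncountable $Z$ with $\operatorname{err}(L'_\delta,Z)\notin(f_\delta)_*\mathcal H_\delta$ for all $\delta\in C$. The set $X=Y\cap\pi^{-1}[Z]$ is uncountable, and
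$$\operatorname{err}(L_\delta,X)\supseteq f_\delta^{-1}[\operatorname{err}(L'_\delta,Z)]\notin\mathcal H_\delta\qquad(\delta\in C).$$
Now thin out $X$ so that its countable accumulation points lie in $C$. ∎

*Proof of Theorem B(1).* Suppose every $\clubsuit(\overline{\mathfrak G_j})$ fails, and put $\mathfrak G=\bigcup_j\mathfrak G_j$. The conclusion of Lemma 2.1 holds for $\mathfrak G$: split a $\overline{\mathfrak G}$-sequence into $n$ parts and shrink $Y$ once for each part.

Let $k$ witness $\mathfrak E\preceq\mathfrak G$, and let $\langle L_\delta,\mathcal E_\delta\rangle$ be an $\mathfrak E$-sequence. Play all the games $\Gamma_k(\mathcal E_\delta,\mathfrak G)$ simultaneously, with I following winning strategies. Start with $X_0=\omega_1$.

When I plays $\langle\mathcal H_{\delta,i}:\delta\in\mathrm{Lim}\rangle$, choose an uncountable $X_{i+1}\subseteq X_i$ that is not guessed by $\langle L_\delta,\mathcal H_{\delta,i}\rangle$. Let II make the legal move $\operatorname{err}(L_\delta,X_{i+1})$ in the game at $\delta$.

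The union of II's moves at $\delta$ is $\operatorname{err}(L_\delta,X_k)$. Since I wins every game, $X_k$ is not guessed. Thus $\clubsuit(\mathfrak E)$ fails. ∎

## 3. The forcing

In this section, $V$ satisfies $\diamondsuit$ and $\kappa^{\aleph_1}=\kappa$. The symbols $\omega_1$ and $\mathrm{Lim}$ refer to $V$; we shall show that $\omega_1$ is preserved. The powers $\omega^N$ and $\omega^\omega$ are ordinal powers. Stronger conditions are smaller.

### 3.1. Data fixed in the ground model

By $\diamondsuit$, fix functions $h_\delta:\delta\to H(\omega_1)$ such that every $h:\omega_1\to H(\omega_1)$ satisfies $h\restriction\delta=h_\delta$ stationarily often. Fix a ladder $t_\delta$ on each $\delta\in\mathrm{Lim}$.

Suppose that for all $n$,
$$h_\delta(t_\delta(n))=\big(z,\ g(n),\ \ell(n),\ \langle(\rho_i,N_i,\sigma_{i,n}):i<k\rangle\big),\tag{3}$$
where:

- $z$, $k<\omega$, the ordinals $\rho_i$ and the integers $N_i$ do not depend on $n$;
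- $g$ and $\ell$ are ladders on $\delta$;
- $\rho_i+\omega\le g(0)$, and the $\sigma_{i,n}$ are ordinals with $\sigma_{i,n}+\omega\le g(n+1)$.

We then call these objects the *data at $\delta$*. Otherwise the data at $\delta$ are $z=\emptyset$, $k=0$ and $g=\ell=t_\delta$. We write $z_\delta,g_\delta,\ell_\delta$ when $\delta$ needs to be displayed.

A ladder $L$ on $\delta$ determines a reindexing $f_L$ by
$$f_L(m)=n\iff g_\delta(n)\le L(m)<g_\delta(n+1).$$

A *task*, in $V$ or in an extension, is a system
$$T=\langle L_\delta,E_{\delta,\nu}:\delta\in\mathrm{Lim},\ \nu<\delta\rangle,$$
where $L_\delta$ is a ladder on $\delta$ and $E_{\delta,\nu}\subseteq\omega$.

### 3.2. The poset of a task

Given $T$, we construct a set $Q$ of partial functions from $\omega_1$ to $2$ and a surjection $e:\omega_1\to Q$.

A *type* is a pair $(\rho,N)\in\omega_1\times\omega$. A function $c$ *fits $(\rho,N)$ at $\gamma$* if
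$$c\restriction\gamma=e(\rho)\restriction\gamma\quad\text{and}\quad\operatorname{otp}(\operatorname{dom}c)<\omega^N.$$

By recursion on $\delta\in\{0\}\cup\mathrm{Lim}$, we define a countable set $Q^\delta$ of partial functions from $\delta+\omega$ to $2$, and let $e$ map $[\delta,\delta+\omega)$ onto it. The set $Q^\delta$ consists of those finite unions of the following generators that are functions. Clauses (c) and (d) apply only if $\delta>0$.

(a) The members of the earlier sets $Q^{\delta'}$.

(b) The finite partial functions from $\delta+\omega$ to $2$.

(c) The zero functions on the tails of $\operatorname{ran}L_\delta$.

(d) The *amalgams* $c_{\delta,i,\nu}$, for $i<k$ and $\nu<\delta$. In terms of the data at $\delta$, the amalgam $c_{\delta,i,\nu}$ is the union of:

- $e(\rho_i)$;
- all $e(\sigma_{i,n})$ such that $n\notin E_{\delta,\nu}$ and $e(\sigma_{i,n})$ fits $(\rho_i,N_i)$ at $g(n)$;
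- the zero function on $\operatorname{ran}L_\delta\cap\bigcup_{n\in E_{\delta,\nu}}[g(n),g(n+1))$.

The recursion maintains $\operatorname{dom}e(\xi)\subseteq\xi+\omega$, and the indices of $e$ used in (d) are below $\delta$. Below $g(0)$, an amalgam equals $e(\rho_i)$. On the block $[g(n),g(n+1))$ it is either a restriction of $e(\sigma_{i,n})$ or a finite zero function. So it is a function. Put $Q=\bigcup_\delta Q^\delta$.

**Lemma 3.1.** *The set $Q$ contains all finite partial functions and is closed under finite unions of compatible functions. For $c\in Q$ and $\lambda\in\mathrm{Lim}$:*

1. *$\operatorname{otp}(\operatorname{dom}c)<\omega^\omega$.*
2. *$c\restriction\lambda=e(\rho)$ for some $\rho<\lambda+\omega$.*
3. *There is $c'\supseteq c$ in $Q$ such that $\{m:c'(L_\lambda(m))=0\}$ is cofinite or includes $f_{L_\lambda}^{-1}[E_{\lambda,\nu}]$ for some $\nu<\lambda$.*

*Proof.* The first sentence is immediate. The rest is proved by induction on the construction.

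(1) Finite unions preserve having order type below $\omega^\omega$. The domain of $c_{\delta,i,\nu}$ has order type at most $\operatorname{otp}(\operatorname{dom}e(\rho_i))+\omega^{N_i+2}$.

(2) We show that $c\restriction\lambda\in Q^\lambda$. It suffices to consider a generator at a level $\delta>\lambda$. Its restriction to $\lambda$ is a finite union of restrictions of earlier conditions and a finite function, so the induction hypothesis applies.

(3) If $c^{-1}\{1\}\cap\lambda$ is bounded in $\lambda$, add zeros on a tail of $\operatorname{ran}L_\lambda$.

We claim that otherwise $c$ itself satisfies the second alternative. If $c$ is a finite union, the ones of one of its parts are unbounded in $\lambda$, so it suffices to treat generators. Only amalgams $c_{\delta,i,\nu}$ with $\delta\ge\lambda$ need attention. For $\delta=\lambda$ the claim holds by definition. For $\delta>\lambda$, the ones below $\lambda$ come from finitely many earlier conditions included in $c$. Apply the induction hypothesis to one whose ones are unbounded in $\lambda$. ∎

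### 3.3. The iteration

For $\alpha\le\kappa$, the underlying set of $P_\alpha$ is the set of **all countable partial functions from $\alpha$ to $\omega_1$**. The order is defined by recursion. Once $P_\alpha$ is ordered, we may choose any $P_\alpha$-name for a task $T^\alpha=\langle L^\alpha_\delta,E^\alpha_{\delta,\nu}\rangle$. We then fix $P_\alpha$-names for the associated objects $Q_\alpha$ and $e_\alpha$. Dots on these names are omitted.

Put $\Delta(q,p)=\{\alpha\in\operatorname{dom}p\cap\operatorname{dom}q:q(\alpha)\ne p(\alpha)\}$. Declare $q\le p$ if $\operatorname{dom}q\supseteq\operatorname{dom}p$, the set $\Delta(q,p)$ is finite, and
$$q\restriction\alpha\Vdash_{P_\alpha}e_\alpha(q(\alpha))\supseteq e_\alpha(p(\alpha))\qquad\text{for all }\alpha\in\operatorname{dom}p.$$

This is a preorder, and $q\supseteq p$ implies $q\le p$. If $r\in P_\alpha$ and $r\le p\restriction\alpha$, then $r\cup p\restriction[\alpha,\kappa)$ extends both $r$ and $p$. Hence $P_\alpha$ is a complete suborder of $P_\kappa$.

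For a generic $G\subseteq P_\kappa$, write $G_\alpha=G\cap P_\alpha$ and
$$H_\alpha=\{c\in Q_\alpha:c\subseteq e_\alpha(p(\alpha))\text{ for some }p\in G\text{ with }\alpha\in\operatorname{dom}p\}.$$
The members of $H_\alpha$ are pairwise compatible functions. We need two elementary facts.

**(F1)** *Suppose $\alpha\in\operatorname{dom}p$, and $p\restriction\alpha$ forces that $\dot c\in Q_\alpha$ is compatible with $e_\alpha(p(\alpha))$. Then some $q\le p$, equal to $p$ above $\alpha$, forces $\dot c\in H_\alpha$.*

To see this, strengthen $p\restriction\alpha$ to decide an index of $\dot c\cup e_\alpha(p(\alpha))$, and put that index at coordinate $\alpha$.

**(F2)** *Suppose $p\in G$, $\operatorname{dom}r\subseteq\operatorname{dom}p$, the set $\Delta(r,p)$ is finite, and $e_\alpha(r(\alpha))\in H_\alpha$ for all $\alpha\in\Delta(r,p)$. Then $r\in G$.*

For each $\alpha\in\Delta(r,p)$, choose $s_\alpha\in G$ with $e_\alpha(s_\alpha(\alpha))\supseteq e_\alpha(r(\alpha))$, and a member of $G_\alpha$ forcing this inclusion. A common extension in $G$ of $p$ and these finitely many conditions is $\le r$.

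**Theorem 3.2.** *However the tasks are chosen, $P_\kappa$ is $\aleph_2$-cc, preserves cofinalities, and forces $2^{\aleph_0}=\kappa$. Moreover, the following hold in $V[G]$.*

(i) *For every $\alpha<\kappa$ there is an uncountable $X_\alpha\subseteq\omega_1$ such that, for every $\delta\in\mathrm{Lim}$, the set $\operatorname{err}(L^\alpha_\delta,X_\alpha)$ is cofinite or includes $f_{L^\alpha_\delta}^{-1}[E^\alpha_{\delta,\nu}]$ for some $\nu<\delta$.*

(ii) *For every uncountable $X\subseteq\omega_1$ there is a finite $u\subseteq\kappa$ with the following property. For all $z\in H(\omega_1)^V$ and $\mu:u\to\omega_1$, there is $\delta\in\mathrm{Lim}$ above $\operatorname{ran}\mu$ such that $z_\delta=z$ and*
$$\operatorname{err}(\ell_\delta,X)\subseteq\bigcup_{\alpha\in u}E^\alpha_{\delta,\mu(\alpha)}.$$

The proof rests on the following $\Delta$-system lemma.

**Lemma 3.3.** *Let $\langle D_\gamma:\gamma<\omega_1\rangle$ be a decreasing sequence of open subsets of $P_\kappa$, each dense below $p$. There are $q_0\le p$, a finite $u\subseteq\kappa$, and types $\tau_\alpha=(\rho_\alpha,N_\alpha)$ for $\alpha\in u$, with the following property.*

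*For every $q_1\le q_0$ there are strictly increasing countable ordinals $\gamma_\eta$ and conditions $r_\eta\in D_{\gamma_\eta}$, for $\eta<\omega_1$, such that:*

(a) *$u\subseteq\operatorname{dom}r_\eta$, and for $\alpha\in u$ we have $\rho_\alpha+\omega\le\gamma_0$ and $r_\eta(\alpha)+\omega\le\gamma_{\eta+1}$.*

(b) *Let $\theta<\omega_1$. For $\alpha\in u$, let $\dot c_\alpha$ be a $P_\alpha$-name for a member of $Q_\alpha$ whose restriction to $\gamma_0$ is $e_\alpha(\rho_\alpha)$. Then some $q\le q_1$ forces that $r_\eta\in G$ for every $\eta<\theta$ satisfying*
$$(\forall\alpha\in u)\ \big[e_\alpha(r_\eta(\alpha))\text{ fits }\tau_\alpha\text{ at }\gamma_\eta\ \Longrightarrow\ e_\alpha(r_\eta(\alpha))\subseteq\dot c_\alpha\big].\tag{4}$$

*Proof.* **Step 1: finding $u$ and the types.** Let $\beta\le\kappa$, and let $\tau$ assign types to the members of a finite set $u\subseteq\kappa\setminus\beta$. A *$(\beta,\tau)$-witness for $(p',\gamma)$* is a condition $r\le p'$ in $D_\gamma$ such that:

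- $\Delta(r,p')\subseteq\beta\cup u$;
- for each $\alpha\in u$, we have $\alpha\in\operatorname{dom}r$, and $r\restriction\alpha$ forces that $e_\alpha(r(\alpha))$ fits $\tau_\alpha$ at $\gamma$.

If $p''\supseteq p'$ and $\gamma'\ge\gamma$, then a witness for $(p'',\gamma')$ is a witness for $(p',\gamma)$.

Call $(p^*,\beta,\tau)$ *good* if $p^*\supseteq p$, $u\subseteq\operatorname{dom}p^*$, and every $(p',\gamma)$ with $p'\supseteq p^*$ has a $(\beta,\tau)$-witness. The triple $(p,\kappa,\emptyset)$ is good. Choose a good triple with $\beta$ least. We claim that $\beta=0$.

Suppose $\beta>0$. We build a continuous $\subseteq$-increasing sequence of conditions $p^i$ and a continuous strictly increasing sequence of ordinals $\lambda_i\in\mathrm{Lim}$, for $i\le\omega^\omega$. Start with $p^0\supseteq p^*$ such that $0\in\operatorname{dom}p^0$. At successor steps we require:

> $(*)$ For every $\alpha\in\beta\cap\operatorname{dom}p^i$ and every type $t\in(\lambda_i+\omega)\times\omega$, the pair $(p^{i+1},\lambda_{i+1})$ has no $(\alpha,\tau\cup\{(\alpha,t)\})$-witness.

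There are only countably many pairs $(\alpha,t)$ to consider. By minimality of $\beta$, no triple $(p',\alpha,\tau\cup\{(\alpha,t)\})$ is good. So we can treat the pairs one at a time, enlarging the condition and the ordinal each time, and then take unions. The monotonicity of witnesses gives $(*)$.

Let $r$ be a $(\beta,\tau)$-witness for $(p^{\omega^\omega},\lambda_{\omega^\omega})$, and put
$$\alpha=\max\big((\Delta(r,p^{\omega^\omega})\cap\beta)\cup\{0\}\big).$$
Choose $i_0<\omega^\omega$ with $\alpha\in\operatorname{dom}p^{i_0}$. The interval $[i_0,\omega^\omega)$ has order type $\omega^\omega$. By Lemma 3.1(1), it is therefore forced that the domain of $e_\alpha(r(\alpha))$ misses $[\lambda_i,\lambda_{i+1})$ for some $i\in[i_0,\omega^\omega)$. For such an $i$, Lemma 3.1(2) shows that $e_\alpha(r(\alpha))$ fits some type $t\in(\lambda_i+\omega)\times\omega$ at $\lambda_{i+1}$.

Strengthen $r\restriction\alpha$ to decide $i$ and $t$, leaving the rest of $r$ unchanged. The result is an $(\alpha,\tau\cup\{(\alpha,t)\})$-witness for $(p^{i+1},\lambda_{i+1})$. This contradicts $(*)$, so $\beta=0$.

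From now on, "witness" means $(0,\tau)$-witness. Let $q_0$ be a witness for $(p^*,\gamma)$, where $\gamma\ge\rho_\alpha+\omega$ for all $\alpha\in u$. Then
$$q_0\restriction\alpha\Vdash e_\alpha(\rho_\alpha)\subseteq e_\alpha(q_0(\alpha))\qquad(\alpha\in u).\tag{5}$$

**Step 2: the sequence.** Given $q_1\le q_0$, put
$$p_0=p^*\cup q_1\restriction(\operatorname{dom}q_1\setminus\operatorname{dom}p^*).$$
Choose $\gamma_0$ above $\rho_\alpha+\omega$ and $q_1(\alpha)+\omega$ for all $\alpha\in u$. Recursively, let $r_\eta$ be a witness for $(p_\eta,\gamma_\eta)$, put
$$p_{\eta+1}=p_\eta\cup r_\eta\restriction(\operatorname{dom}r_\eta\setminus\operatorname{dom}p_\eta),$$
and choose $\gamma_{\eta+1}>\gamma_\eta$ large enough for (a). Take unions at limits. For $\eta<\theta$ we then have
$$\operatorname{dom}r_\eta\subseteq\operatorname{dom}p_\theta,\qquad\Delta(r_\eta,p_\theta)\subseteq u.\tag{6}$$

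**Step 3: proof of (b).** The condition
$$q_2=q_1\cup p_\theta\restriction(\operatorname{dom}p_\theta\setminus\operatorname{dom}q_1)$$
extends both $q_1$ and $p_\theta$, since $\Delta(q_2,p_\theta)=\Delta(q_1,p^*)$ and $q_1\le p^*$.

Let $\alpha\in u$. By (5) and the choice of $\gamma_0$, the condition $q_2\restriction\alpha$ forces that $e_\alpha(q_2(\alpha))$ extends $e_\alpha(\rho_\alpha)$ and has domain included in $\gamma_0$. So it forces that this function is compatible with $\dot c_\alpha$. Applying (F1) to the members of $u$ in increasing order, we obtain $q\le q_2$ forcing $\dot c_\alpha\in H_\alpha$ for all $\alpha\in u$.

Suppose $q\in G$, and let $\eta<\theta$ satisfy (4). We show by induction on $\alpha\in u$ that $e_\alpha(r_\eta(\alpha))\in H_\alpha$. By the induction hypothesis, (6) and (F2), we have $r_\eta\restriction\alpha\in G$. Since $r_\eta$ is a witness, $e_\alpha(r_\eta(\alpha))$ fits $\tau_\alpha$ at $\gamma_\eta$. By (4) it is included in $c_\alpha$, so it belongs to $H_\alpha$.

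A last application of (F2) gives $r_\eta\in G$. ∎

*Proof of Theorem 3.2.* **Chain condition.** By CH and the $\Delta$-system lemma, among any $\aleph_2$ conditions there are two that agree on their common domain. Their union extends both.

**Preservation of $\omega_1$.** Suppose $p$ forces that $\dot h:\omega\to\omega_1$ is onto. Let $D_\gamma$ consist of the conditions that force $\dot h(n)=\xi$ for some particular $n$ and $\xi\ge\gamma$. Apply Lemma 3.3 with $q_1=q_0$. There are $\eta<\zeta$ such that $r_\eta$ and $r_\zeta$ force different values for the same $\dot h(n)$.

Let $\dot c_\alpha$ name the union of $e_\alpha(\rho_\alpha)$ with those $e_\alpha(r_\iota(\alpha))$, $\iota\in\{\eta,\zeta\}$, that fit $\tau_\alpha$ at $\gamma_\iota$. By (a), this is a member of $Q_\alpha$ of the kind required in (b). Hence some condition forces $r_\eta,r_\zeta\in G$, a contradiction. Together with the chain condition, this shows that cofinalities are preserved.

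**The continuum.** Counting nice names gives $2^{\aleph_1}\le\kappa$ in $V[G]$. For the lower bound, it suffices to find a real in $V[G_{\alpha+\omega}]\setminus V[G_\alpha]$ for each $\alpha<\kappa$.

Let $p$ be any condition whose domain includes $[\alpha,\alpha+\omega)$. Choose $\xi<\omega_1$ above all the ordinals $p(\alpha+n)+\omega$, and consider
$$x=\{n:\{(\xi,1)\}\in H_{\alpha+n}\}.$$
Given $q\le p$ and a $P_\alpha$-name $\dot y$, choose $n$ with $q(\alpha+n)=p(\alpha+n)$. Strengthen $q\restriction\alpha$ to decide whether $n\in\dot y$. Then use (F1) to decide $n\in x$ in the opposite way. Thus $p$ forces $x\notin V[G_\alpha]$.

**(i)** Let $X_\alpha=(\bigcup H_\alpha)^{-1}\{1\}$. By (F1) it is unbounded in $\omega_1$. The required property follows by density from (F1) and Lemma 3.1(3).

**(ii)** Suppose $p$ forces that $\dot X\subseteq\omega_1$ is uncountable. Let $D_\gamma$ consist of the conditions that force some particular $\xi\ge\gamma$ into $\dot X$. Lemma 3.3 gives $q_0$, a set $u=\{\alpha_0<\dots<\alpha_{k-1}\}$, and types. We show that $q_0$ forces $u$ to be as required.

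Fix $z$, $\mu$ and $q_1\le q_0$. Take $\gamma_\eta$ and $r_\eta$ from the lemma, and choose $\xi_\eta\ge\gamma_\eta$ with $r_\eta\Vdash\xi_\eta\in\dot X$. Passing to an uncountable subsequence that contains the first term preserves (a) and (b). So we may assume that the $\xi_\eta$ are strictly increasing. Define
$$h(\eta)=\big(z,\ \gamma_\eta,\ \xi_\eta,\ \langle(\rho_{\alpha_i},N_{\alpha_i},r_\eta(\alpha_i)):i<k\rangle\big).$$

Choose $\delta\in\mathrm{Lim}$ above $\operatorname{ran}\mu$ such that $h\restriction\delta=h_\delta$ and $\xi_\eta<\delta$ for all $\eta<\delta$. Then the data at $\delta$ are given by (3). In particular, $z_\delta=z$, $g_\delta(n)=\gamma_{t_\delta(n)}$ and $\ell_\delta(n)=\xi_{t_\delta(n)}$.

Apply (b) with $\theta=\delta$, letting $\dot c_{\alpha_i}$ name the amalgam $c_{\delta,i,\mu(\alpha_i)}$ of $Q_{\alpha_i}$. By the definition of amalgams, (4) holds for $\eta=t_\delta(n)$ whenever $n\notin\bigcup_{\alpha\in u}E^\alpha_{\delta,\mu(\alpha)}$. The resulting $q\le q_1$ therefore forces $\ell_\delta(n)\in\dot X$ for all such $n$. ∎

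### 3.4. Answering and bookkeeping

A task *answers* a sequence $\langle L_\delta,\mathcal G_\delta\rangle$ of ladders and tolerances if it has the same ladders and
$$E_{\delta,\nu}\notin(f_{L_\delta})_*\mathcal G_\delta\qquad\text{for all }\nu<\delta\in\mathrm{Lim}.$$
By (i), a sequence in $V[G]$ that is answered by $T^\alpha$ does not guess $X_\alpha$.

Every subset of $\omega_1$ in $V[G]$ has a name consisting of at most $\aleph_1$ pairs $(\check\xi,p)$. There are $\kappa$ such sets of pairs, and their collection does not depend on the tasks. Since $\operatorname{cf}\kappa>\omega_1$, each is a $P_\alpha$-name for all large $\alpha<\kappa$. We can therefore list them in advance, each cofinally often. In this way any object of $V[G]$ coded by a subset of $\omega_1$, such as a task, is presented to us at some stage.

## 4. Proof of the classification

A *certificate of length $k$* for $\mathcal E$ against $\mathfrak G$ is a sequence $W_0,\dots,W_k$ of subsets of $\mathcal P(\omega)$ such that $\emptyset\in W_0$, $W_k\subseteq\mathcal E$, and every $A\in W_i$ with $i<k$ satisfies
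$$(\forall\mathcal H\in\overline{\mathfrak G})(\exists E\notin\mathcal H)\ \ A\cup E\in W_{i+1}.\tag{7}$$

Call a projective definition *absolute* if any two successive forcing extensions $V[G]\subseteq V[G][H]$ agree on which reals of $V[G]$ satisfy it. A projective scheme is *absolute* if its two definitions are absolute and define a scheme in every forcing extension. A certificate is *persistent* if it is given by absolute projective definitions and remains a certificate in every forcing extension.

Borel schemes are absolute. Borel certificates for Borel schemes are persistent by Shoenfield's theorem, since being such a certificate is a $\mathbf\Pi^1_2$ statement.

**Proposition 4.1 (ZFC).** *Let $\mathbf P$ and $\mathbf N\ne\emptyset$ be sets of absolute schemes. Suppose that for every $\mathfrak E\in\mathbf P$, every nonempty finite union $\mathfrak G$ of members of $\mathbf N$, and every $k$, some member of $\mathfrak E$ has a persistent certificate of length $k$ against $\mathfrak G$.*

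*Then some forcing extension satisfies $2^{\aleph_0}=\aleph_2$, $\clubsuit(\mathfrak E)$ for all $\mathfrak E\in\mathbf P$, and $\neg\clubsuit(\overline{\mathfrak G})$ for all $\mathfrak G\in\mathbf N$.*

*Proof.* The hypotheses are preserved by forcing, so we may first force $\diamondsuit+2^{\aleph_1}=\aleph_2$. Now $|\mathbf N|\le\aleph_1$. We use the iteration of §3 with $\kappa=\omega_2$. For each $\alpha<\omega_2$, fix a surjection $v_\alpha:\omega_1\to[\alpha]^{<\omega}$.

Members of $\overline{\mathfrak G}$ are indexed by reals. So we can arrange that stage $\alpha$ presents a scheme $\mathfrak G_\alpha\in\mathbf N$ and a name for a $\overline{\mathfrak G_\alpha}$-sequence $\langle L^\alpha_\delta,\mathcal G^\alpha_\delta\rangle$, and that every such pair in the final model is presented. Put
$$\mathcal H^\alpha_\delta=(f_{L^\alpha_\delta})_*\mathcal G^\alpha_\delta\in\overline{\mathfrak G_\alpha}.$$

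Along with the iteration we define names for sets $A_\delta(w)\subseteq\omega$, for finite $w\subseteq\omega_2$. Start with $A_\delta(\emptyset)=\emptyset$. At stage $\alpha$, work in $V[G_\alpha]$ and choose, for each $\delta$ and each finite $w\subseteq\alpha$, a set
$$E_\delta(w,\alpha)\notin\mathcal H^\alpha_\delta.$$
Suppose $z_\delta$ codes a real together with projective definitions $W_0,\dots,W_k$, and $|w|<k$. Then we make the choice, if possible, so that
$$A_\delta(w)\cup E_\delta(w,\alpha)\in W_{|w|+1}.$$
In all cases, set $A_\delta(w\cup\{\alpha\})=A_\delta(w)\cup E_\delta(w,\alpha)$. The task $T^\alpha$ has ladders $L^\alpha_\delta$ and sets
$$E^\alpha_{\delta,\nu}=E_\delta(v_\alpha(\nu),\alpha).$$

By absoluteness, $T^\alpha$ still answers $\langle L^\alpha_\delta,\mathcal G^\alpha_\delta\rangle$ in $V[G]$. Thus $\clubsuit(\overline{\mathfrak G})$ fails for every $\mathfrak G\in\mathbf N$.

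Fix $\mathfrak E\in\mathbf P$. If $z_\delta$ codes $(x,W_0,\dots,W_k)$ and $x$ indexes a member of $\mathfrak E$, let $\mathcal E_\delta$ be that member. Otherwise choose $\mathcal E_\delta\in\mathfrak E$ arbitrarily. We show that $\langle\ell_\delta,\mathcal E_\delta\rangle$ guesses every uncountable $X$.

Take $u=\{\alpha_0<\dots<\alpha_{k-1}\}$ from Theorem 3.2(ii). If $u$ is empty, then $\operatorname{err}(\ell_\delta,X)=\emptyset$ for some $\delta$, and we are done. Otherwise, let $z$ be a ground-model code for an index of some $\mathcal E\in\mathfrak E$ together with a persistent certificate $W_0,\dots,W_k$ for $\mathcal E$ against $\bigcup_{\alpha\in u}\mathfrak G_\alpha$. Choose $\mu$ with $v_\alpha(\mu(\alpha))=u\cap\alpha$ for $\alpha\in u$, and take $\delta$ from (ii).

By induction on $i\le k$, we have $A_\delta(\{\alpha_j:j<i\})\in W_i$. Indeed, membership in $W_i$ is absolute and the certificate is valid in $V[G_{\alpha_i}]$, so the preferred choice was possible at stage $\alpha_i$. Hence
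$$\operatorname{err}(\ell_\delta,X)\subseteq A_\delta(u)\in W_k\subseteq\mathcal E_\delta.\qquad∎$$

*Proof of Theorem B(2).* For each $k$, the statement that I wins $\Gamma_k(\mathcal E,\mathfrak G)$ for all $\mathcal E\in\mathfrak E$ is projective. So $\preceq$ is absolute, and necessity follows from B(1).

Conversely, suppose $\mathfrak E\not\preceq\mathfrak G$, and fix $k$. Choose $\mathcal E\in\mathfrak E$ such that I has no winning strategy in $\Gamma_k(\mathcal E,\mathfrak G)$. Put $W_k=\mathcal E$. By downward recursion, let $W_i$ be the set of all $A$ satisfying (7).

If $\emptyset\notin W_0$, player I could keep the union of the first $i$ answers outside $W_i$ for every $i\le k$, and would win. So we have a projective certificate. By projective absoluteness it is persistent, and all the schemes involved are absolute. Apply Proposition 4.1. ∎

## 5. Arbitrarily large continuum

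The length $\omega_2$ was needed above only for the surjections $v_\alpha$, which let II remember earlier moves. When II needs no memory, this restriction disappears. So does the need for the schemes to be definable.

A *plan* is an array $R=\langle\mathcal R_{k,i}:i<k<\omega\rangle$ of nonempty Borel subsets of $\mathcal P(\omega)$. We identify it with a real coding it.

- $R$ *supports* $\mathfrak E$ if for every $k\ge1$ there is $\mathcal E_k\in\mathfrak E$ containing all unions $\bigcup_{i<k}E_i$ with $E_i\in\mathcal R_{k,i}$.
- $R$ *defeats* $\mathfrak G$ if for all sufficiently large $k$, we have $\mathcal R_{k,i}\not\subseteq\mathcal H$ for all $i<k$ and all $\mathcal H\in\overline{\mathfrak G}$.

**Theorem 5.1.** *Assume $\diamondsuit$ and $\kappa^{\aleph_1}=\kappa$, and let $Z$ be a set of plans. There is a cofinality-preserving extension with $2^{\aleph_0}=\kappa$ in which the following hold for all schemes.*

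1. *If some member of $Z$ supports $\mathfrak E$, then $\clubsuit(\mathfrak E)$ holds.*
2. *If every member of $Z$ defeats $\mathfrak G$, then $\clubsuit(\overline{\mathfrak G})$ fails.*

*Proof.* Call a task *permitted* if for every $R\in Z$ there is a threshold $k_R$ such that
$$z_\delta=(R,k),\quad k\ge k_R,\quad i<k\quad\Longrightarrow\quad E_{\delta,i}\in\mathcal R_{k,i}.$$
This property is absolute, and there is a permitted task in $V$. At each stage, use the task presented by the bookkeeping if it is permitted, and a fixed permitted task otherwise.

(1) Take tolerances $\mathcal E_k$ witnessing that $R$ supports $\mathfrak E$. Attach $\mathcal E_k$ to $\ell_\delta$ when $z_\delta=(R,k)$, and attach any member of $\mathfrak E$ at other $\delta$.

Given an uncountable $X$, take $u=\{\alpha_0<\dots<\alpha_{n-1}\}$ from Theorem 3.2(ii). Choose $k>n$ above the thresholds for $R$ of the tasks $T^{\alpha_i}$. Apply (ii) with $z=(R,k)$ and $\mu(\alpha_i)=i$. We obtain $\delta$ with $z_\delta=(R,k)$ and
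$$\operatorname{err}(\ell_\delta,X)\subseteq\bigcup_{i<n}E^{\alpha_i}_{\delta,i}\in\mathcal E_k.$$
The membership uses that $\mathcal R_{k,i}$ is nonempty for $n\le i<k$.

(2) In $V[G]$, let $\langle L_\delta,\mathcal G_\delta\rangle$ be a $\overline{\mathfrak G}$-sequence, and put $\mathcal H_\delta=(f_{L_\delta})_*\mathcal G_\delta$. Whenever $z_\delta=(R,k)$ with $R\in Z$ and $i<k$, choose $E_{\delta,i}\in\mathcal R_{k,i}\setminus\mathcal H_\delta$ if possible. Let all remaining $E_{\delta,\nu}$ be $\omega$.

This task answers the sequence. It is permitted because every $R\in Z$ defeats $\mathfrak G$. Hence it is $T^\alpha$ for some $\alpha$, and the sequence does not guess $X_\alpha$. ∎

The verifications below are ZFC arguments, so they are valid in the extension.

### Proof of Theorem A

Taking $Z=\emptyset$ gives $\neg\clubsuit^2$. Taking the single plan $\mathcal R_{k,i}=\{\emptyset\}$ gives $\clubsuit$. For each of the other four assignments we also use a single plan, together with (2).

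**The case $\clubsuit^1+\clubsuit^\bullet+\neg\clubsuit$.** Let $\mathcal R_{k,i}$ be the set of singletons. A set of size at most $k$ is finite and misses a residue class modulo $k+1$. So the plan supports both $\mathfrak E^1$ and $\mathfrak E^\bullet$. Every infinite set meets a singleton, so the plan defeats $\mathfrak E^0$.

This plan even supports $\{[\omega]^{\le k}:k<\omega\}$. In this model, therefore, a finite bound on the number of errors can be announced in advance at each $\delta$.

**The case $\clubsuit^1+\neg\clubsuit^\bullet$.** Let $\mathcal R_{k,i}=\mathrm{Fin}$. This supports $\mathfrak E^1$. Any finitely many infinite sets are all met by one finite set, so it defeats $\mathfrak E^\bullet$.

**The case $\clubsuit^\bullet+\neg\clubsuit^1$.** For each $k\ge1$, partition $\omega$ into infinite sets $C_t$, indexed by the functions $t:k\to k$. Put
$$A_{k,i,j}=\bigcup\{C_t:t(i)=j\},\qquad \mathcal R^\bullet_{k,i}=\{\omega\setminus A_{k,i,j}:j<k\}.$$
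The union $\bigcup_{i<k}(\omega\setminus A_{k,i,t(i)})$ misses $C_t$, so this plan $R^\bullet$ supports $\mathfrak E^\bullet$. For $k\ge2$, no infinite set is almost included in both $A_{k,i,0}$ and $A_{k,i,1}$. Hence $R^\bullet$ defeats $\mathfrak E^1$.

**The case $\clubsuit^2+\neg\clubsuit^1+\neg\clubsuit^\bullet$.** Partition $\omega$ into infinite sets $C_j$, $j<\omega$. Let every $\mathcal R_{k,i}$ be the ideal
$$\big\{E:\{j:E\cap C_j\ne\emptyset\}\text{ has density zero}\big\}.$$
This ideal is included in $\operatorname{miss}\{C_j:j<\omega\}$, so the plan supports $\mathfrak E^2$. It includes $\mathrm{Fin}$, so the plan defeats $\mathfrak E^\bullet$. Every infinite set has an infinite subset in this ideal, either inside one $C_j$ or meeting only a sparse set of the $C_j$. So the plan also defeats $\mathfrak E^1$. ∎

### Proof of Theorem C(1) and its consequence

For an ideal $J$, let
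$$\mathfrak G_J=\{h_*J:\ h:\omega\to\omega\text{ is finite-to-one}\},$$
where $h_*$ is defined as for reindexings. Since $J\supseteq\mathrm{Fin}$, this scheme is closed under reindexing. The sequences in $\delta$ that converge to $\delta$ are exactly the maps $L\circ h$ with $L$ a ladder and $h$ finite-to-one. So $\clubsuit[J]$ is $\clubsuit(\mathfrak G_J)$.

For $I\in\mathbf I$, use the constant plan $\mathcal R_{k,i}=I$. It supports $\{I\}$, and it defeats $\mathfrak G_J$ exactly when $I\not\le_{KB}J$. On the other hand, if $h$ witnesses $I\le_{KB}J$, then composing with $h$ turns a $\clubsuit[I]$-sequence into a $\clubsuit[J]$-sequence. Theorem 5.1 now gives C(1).

For Borel ideals, $I\le_{KB}J$ is a $\mathbf\Sigma^1_2$ statement and hence absolute. Since $\diamondsuit$ can be forced, the last assertion of Theorem C follows. ∎

### Proof of Theorem C(2)

Write $\bar d$ for upper density, and let $\mathcal D_a=\{E:\bar d(E)\le1-a\}$. Then $\clubsuit^{\inf\ge a}$ is $\clubsuit(\{\mathcal D_a\})$.

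First, $R^\bullet$ defeats $\{\mathcal D_b\}$ for every $b>0$. Given a reindexing $f$, one of the $k$ disjoint sets $f^{-1}[A_{k,i,j}]$ has lower density at most $1/k$. If $k>1/b$, then $\bar d(f^{-1}[\omega\setminus A_{k,i,j}])>1-b$ for that $j$.

Next put $n_j=2^{(j+1)!}$ and $J_j=[n_j,n_{j+1})$, and let $U_{k,i}=\bigcup\{J_{2t}:t\equiv i\pmod k\}$. Define a plan $R^a$ by
$$\mathcal R^a_{k,i}=\{E:\bar d(E)\le1-a,\ \bar d(E\setminus U_{k,i})=0\}.$$
These families contain all sets of density zero, so $R^a$ defeats $\mathfrak E^1$.

The plan $R^a$ supports $\{\mathcal D_a\}$. To see this, let $E_i\in\mathcal R^a_{k,i}$ for $i<k$, and let $n\in[n_{2t},n_{2t+2})$ with $t\geq1$. For $i\not\equiv t\pmod k$ we have $|U_{k,i}\cap n|\le n_{2t-1}=o(n)$. Hence $|\bigcup_iE_i\cap n|\le(1-a)n+o(n)$.

**Claim.** *For every reindexing $f$ and all $i<k$, some $E\in\mathcal R^a_{k,i}$ satisfies $\bar d(f^{-1}[E])\ge1-a$.*

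The claim shows that $R^a$ defeats $\{\mathcal D_b\}$ for all $b>a$. Theorem 5.1 with $Z=\{R^\bullet\}\cup\{R^a:a\in\Lambda\}$ then proves C(2). New reals in $\Lambda$ are covered because each lies below a ground-model member of $\Lambda$.

*Proof of the claim.* Let $\operatorname{dom}f=[m_0,\omega)$, and put $w(n)=|\{m:f(m)<n\}|$. The preimage of an interval $[s,t)$ is $[m_0+w(s),m_0+w(t))$.

*Case 1: for every $\varepsilon>0$ there are $s<t$, with $s$ arbitrarily large, such that*
$$w(s)\le\varepsilon w(t)\qquad\text{and}\qquad|\operatorname{ran}f\cap[s,t)|\le\lceil\varepsilon s\rceil.$$
Choose such a pair $(s_l,t_l)$ for each $\varepsilon=1/l$, with $s_l\ge l\,t_{l-1}$ for $l>1$. Let $E=\operatorname{ran}f\cap\bigcup_l[s_l,t_l)$. For $s_l\le n<s_{l+1}$ we have $|E\cap n|\le2n/l+1$. So $E$ has density zero, while $\bar d(f^{-1}[E])=1$.

*Case 2: this fails for some $\varepsilon$.* For large $s$, taking $t=s+\lceil\varepsilon s\rceil$ gives $w(t)<w(s)/\varepsilon$. Thus $w$ is bounded by a polynomial. Taking instead $t$ with $|\operatorname{ran}f\cap[s,t)|=\lceil\varepsilon s\rceil$ gives $w(s)>\varepsilon w(t)\ge\varepsilon^2s$. It follows that $w(n_j)/w(n_{j+1})\to0$.

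Put $c=1-a$. For $\theta\in[0,1)$, consider the set
$$\{n\in J_j:\lfloor c(n+1)+\theta\rfloor>\lfloor cn+\theta\rfloor\}.$$
It has at most $cr+1$ points in any interval of length $r$. For uniformly random $\theta$, each point of $J_j$ belongs to it with probability $c$. By averaging, one such set $S_j$ satisfies
$$|f^{-1}[S_j]|\ge c\,(w(n_{j+1})-w(n_j)).$$
Let $E=\bigcup\{S_j:J_j\subseteq U_{k,i}\}$. Then $E\subseteq U_{k,i}$, $\bar d(E)\le c$ and $\bar d(f^{-1}[E])\ge c$. ∎

## 6. A separation that decides the continuum

We now prove Theorem D. Partition $\omega$ into consecutive intervals $K_n$ with $|K_n|=M_n^{\,n}$, where $M_n=2+\min K_n$. Define the ideal
$$\mathcal I=\{E:(\exists d)(\forall n)\ |E\cap K_n|\le M_n^{\,d}\}.$$
Fix a bijection between $2^{<\omega}$ and $\omega$. For $y\in2^\omega$, let $b_y$ be the set of codes of initial segments of $y$, and put $B_y=\bigcup_{n\in b_y}K_n$. The sets $B_y$ are pairwise almost disjoint and lie outside $\mathcal I$.

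Let $\mathcal J$ consist of all subsets of sets of the form
$$C\cup B_{y_0}\cup\dots\cup B_{y_{k-1}}\qquad(C\in\mathcal I,\ k<\omega).\tag{8}$$
We shall use the following observation repeatedly.

> $(\dagger)$ If $E$ is included in the set (8) and $E\cap B_y\notin\mathcal I$, then $y$ is one of the $y_j$.

In particular, $\mathcal J$ is a proper ideal.

Let $\mathcal E\subseteq\mathcal J$ consist of the subsets of those sets (8) in which $y_0\le_T\dots\le_Ty_{k-1}$, where $\le_T$ is Turing reducibility. This is an analytic tolerance. Finally, put
$$\mathcal G_x=\{E:(\forall y\ge_Tx)\ E\cap B_y\in\mathcal I\},\qquad\mathfrak G=\{\mathcal G_x:x\in2^\omega\}.$$
The $\mathcal G_x$ are ideals, coanalytic uniformly in $x$. Both $\{\mathcal E\}$ and $\mathfrak G$ are absolute schemes.

### 6.1. Consistency

**Lemma 6.1.** *For every reindexing $f$ and every $y$, there is $C\in\mathcal I$ with $f^{-1}[C\cup B_y]\cap B_y\notin\mathcal I$.*

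*Proof.* Suppose first that for infinitely many $n\in b_y$, at least half of $K_n$ is mapped into $\bigcup_{m\ge n}K_m$. Take
$$C=\bigcup_n\Big(f[K_n]\cap\bigcup_{m>n}K_m\Big).$$
Then $|C\cap K_m|\le\min K_m$, so $C\in\mathcal I$. For those $n$, at least half of $K_n$ is mapped into $C\cup B_y$, as required.

Otherwise, for all large $n\in b_y$, at least half of $K_n$ is mapped below $\min K_n$. So some point $a_n$ has at least $M_n^{\,n-2}$ preimages in $K_n$. Since $f$ is finite-to-one, $a_n\to\infty$. Let $C$ consist of infinitely many of the $a_n$, with at most one in each interval $K_m$. ∎

The constant sequence $W_i=\mathcal E$ is a certificate of any length for $\mathcal E$ against $\mathfrak G$. Given $A\in\mathcal E$ and $f_*\mathcal G_x$, choose $y$ Turing above $x$ and above the chain witnessing $A\in\mathcal E$. With $C$ from the lemma, we have $C\cup B_y\notin f_*\mathcal G_x$ and $A\cup C\cup B_y\in\mathcal E$.

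This argument works in every extension, so the certificate is persistent. By Proposition 4.1, $\clubsuit(\{\mathcal E\})+\neg\clubsuit(\overline{\mathfrak G})$ is consistent.

For the rest of the section, assume that the ladders $L_\delta$ witness $\clubsuit(\{\mathcal E\})$ and that $\clubsuit(\overline{\mathfrak G})$ fails.

### 6.2. CH fails

We adapt Devlin's proof that CH and $\clubsuit$ imply $\diamondsuit$ (see [Os]). Assume CH, and list the bounded subsets of $\omega_1$ as $\langle A_\xi:\xi<\omega_1\rangle$, each cofinally often. Given $A\subseteq\omega_1$, choose increasing ordinals $\xi_\eta$ with $A_{\xi_\eta}=A\cap\sup_{\zeta<\eta}\xi_\zeta$. Let $X=\{\xi_\eta:\eta<\omega_1\}$.

For stationarily many $\delta$, the set $E=\operatorname{err}(L_\delta,X)$ belongs to $\mathcal J$. For such a $\delta$ and any $\beta<\delta$, the sets $A$ and $A_{L_\delta(n)}$ agree at $\beta$ for all but finitely many $n\notin E$. Hence
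$$A\cap\delta=\big\{\beta<\delta:\{n:\beta\notin A_{L_\delta(n)}\}\in\mathcal J\big\}.$$
The right side does not depend on $A$, so $\diamondsuit$ holds. Then $\clubsuit$ holds, and so does $\clubsuit(\overline{\mathfrak G})$, a contradiction.

### 6.3. The continuum is at most $\aleph_2$

Fix a bijection $\xi\mapsto(\pi_0(\xi),\pi_1(\xi))$ from $\omega_1$ onto $\omega_1\times\omega_1$. Let $S$ be the set of $\delta\in\mathrm{Lim}$ for which there is $F_\delta\in\mathcal J$ such that both maps $\pi_i\circ L_\delta$, restricted to $\omega\setminus F_\delta$, are increasing cofinal maps into $\delta$.

For $\delta\in S$, fix such an $F_\delta$ and a cover of it of the form (8). Also fix nondecreasing cofinal maps $s^i_\delta:\omega\to\delta$ that agree with $\pi_i\circ L_\delta$ outside $F_\delta$. Let $Y$ be the set of reals computable from some $y_j$ occurring in one of these covers. Then $|Y|\le\aleph_1$.

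Each $s^i_\delta$ is a ladder composed with a reindexing. Since $\clubsuit(\overline{\mathfrak G})$ fails, for every $x\in2^\omega\setminus Y$ and $i<2$ there is an uncountable $X^i_x$ with
$$\operatorname{err}(s^i_\delta,X^i_x)\notin\mathcal G_x\qquad\text{for all }\delta\in S.$$
Choose $y^i(x,\delta)\ge_Tx$ witnessing this. Since $x\notin Y$, observation $(\dagger)$ gives $F_\delta\cap B_{y^i(x,\delta)}\in\mathcal I$. Therefore
$$\operatorname{err}(\pi_i\circ L_\delta,X^i_x)\cap B_{y^i(x,\delta)}\notin\mathcal I.\tag{9}$$
Let $\Phi(x)$ be the set of reals computable from some $y^i(x,\delta)$. Then $|\Phi(x)|\le\aleph_1$.

**Claim.** *For all $x,x'\notin Y$, either $x\in\Phi(x')$ or $x'\in\Phi(x)$.*

*Proof.* Recursively choose $\xi_\eta$, for $\eta<\omega_1$, with $\pi_0(\xi_\eta)\in X^0_x$ and $\pi_1(\xi_\eta)\in X^1_{x'}$. Arrange that each of $\xi_\eta,\pi_0(\xi_\eta),\pi_1(\xi_\eta)$ exceeds all three ordinals from every earlier step. Take $\delta$ such that
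$$E=\operatorname{err}(L_\delta,\{\xi_\eta:\eta<\omega_1\})\in\mathcal E.$$
Outside $E$, both maps $\pi_i\circ L_\delta$ are increasing and cofinal in $\delta$. So $\delta\in S$.

The set $E$ includes both $\operatorname{err}(\pi_0\circ L_\delta,X^0_x)$ and $\operatorname{err}(\pi_1\circ L_\delta,X^1_{x'})$. By (9) and $(\dagger)$, both $y^0(x,\delta)$ and $y^1(x',\delta)$ occur in any Turing chain witnessing $E\in\mathcal E$. One of them therefore computes the other, which proves the claim. ∎

We finish with the classical free-set argument. Suppose $2^{\aleph_0}>\aleph_2$. Choose $A\subseteq2^\omega\setminus Y$ of size $\aleph_2$, and a real
$$x'\notin Y\cup\bigcup_{x\in A}\Phi(x).$$
The claim gives $A\subseteq\Phi(x')$, contradicting $|\Phi(x')|\le\aleph_1$. Together with §6.2, this shows that $2^{\aleph_0}=\aleph_2$ and completes the proof of Theorem D. ∎
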